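\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isospectral compactness for 4-manifolds]{A short proof of isospectral compactness in conformal class for 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Wang proved that, in a four-dimensional conformal class with positive Yamabe invariant and $L^2$-small Weyl tensor, the metrics isospectral to one whose scalar curvature is $L^2$-close to a constant form a $C^\infty$ compact set. We give a short proof, with the same constants. The $L^4$ norm of the traceless Ricci tensor of $v^{-2}g_0$ equals the $L^4$ norm of a fixed \emph{linear} elliptic operator applied to $v$. One linear estimate and Obata's theorem therefore replace the whole blow-up analysis.
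\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected smooth manifold. A Riemannian metric $g$ on $M$ has a Laplacian $\Delta_g=\mathrm{tr}_g\nabla^2$, and we write
\[
0=\lambda_0<\lambda_1\le\lambda_2\le\cdots
\]
for the eigenvalues of $-\Delta_g$. Metrics that share this sequence are called isospectral. They need not be isometric, even when they are conformal to each other \cite{BrG}. One expects, however, that the metrics with a given spectrum form a compact family.

For surfaces this is a theorem of Osgood, Phillips and Sarnak \cite{OPS}. In dimension three, compactness within a conformal class is due to Brooks, Perry and Yang \cite{BPY} and to Chang and Yang \cite{CY1, CY2}; a recent preprint of Li, Wu and Zhou \cite{LWZ} removes the conformal restriction. In dimension four, smooth compactness within a conformal class was obtained under additional hypotheses by X.~Xu \cite{Xu1, Xu2}, Chen and Xu \cite{ChX}, and Liu and Wang \cite{LW}. Weaker forms of convergence are studied by K.~Xu \cite{KXu}.

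This paper concerns the theorem of Liu and Wang. Let $\dim M=4$, and denote by $S$, $B$, $W$ and $R$ the scalar, traceless Ricci, Weyl and full curvature tensors. As in \cite{LW}, a conformal class of positive Yamabe invariant is represented throughout by a metric of the following kind.
\[
\text{\bf Assumption: } \text{the scalar curvature of $g_0$ is a constant $S_0>0$.}
\]
Let $C_s$ and $K_s$ be constants for which the Sobolev inequality
\begin{equation}\label{SI}
\Big(\int_M \varphi^4\,dV_0\Big)^{1/2}\le C_s\int_M|\nabla \varphi|^2\,dV_0+K_s\int_M \varphi^2\,dV_0
\end{equation}
holds on $(M,g_0)$, and put $C_0=\max(C_s,6K_s/S_0)$.

\begin{theorem}[Liu--Wang]\label{main}
Suppose that $g_0$ and $g_1\in[g_0]$ satisfy
\begin{gather}
\int_M|W_{g_0}|^2\,dV_0\le\frac1{625\,C_0^2},\label{WB}\\
\int_M S_{g_1}^2\,dV_{g_1}-\frac{\big(\int_M S_{g_1}\,dV_{g_1}\big)^2}{\mathrm{Vol}(M,g_1)}\le\frac1{64\,C_0^2}.\label{SB}
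\end{gather}
Then the set $\mathcal I$ of metrics in $[g_0]$ isospectral to $g_1$ is compact in the $C^\infty$ topology.
\end{theorem}

\begin{remark}\label{sphere}
If $(M,g_0)$ is a round sphere, the conclusion is understood, as in \cite{LW}, modulo the noncompact conformal group. To fix this freedom, center the sphere at the origin of $\mathbb R^5$ and call $g\in[g_0]$ \emph{balanced} if $\int_M x\,dV_g=0$. By Hersch's lemma \cite{Her, LY}, every $g\in[g_0]$ has a balanced pull-back by some conformal transformation. We prove that the balanced members of $\mathcal I$ form a compact set.
\end{remark}

The proof follows the usual order: the heat invariants bound the curvature in $L^4$, this controls the conformal factor in $C^0$, and the higher heat invariants then control its derivatives. The difficulty lies in the middle step. In \cite{LW}, following \cite{CY2}, it requires a study of mass concentration, the John--Nirenberg inequality, Moser iteration, convergence to a Green's function, the sphere theorem of \cite{CGY} and the structure of complete flat manifolds. We replace all of this by a one-page proof of the following statement.

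\begin{theorem}\label{main2}
Let $g_j=v_j^{-2}g_0$, with $v_j>0$ smooth, satisfy
\[
\mathrm{Vol}(M,g_j)=V,\qquad \int_M\big(|B_{g_j}|^4+S_{g_j}^4\big)\,dV_{g_j}\le\Lambda
\]
for constants $V$ and $\Lambda$. If $(M,g_0)$ is a round sphere, suppose also that the $g_j$ are balanced. Then a subsequence of $\{v_j\}$ converges uniformly to a positive function.
\end{theorem}

Statements of this type are known. Gursky \cite{Gur} proved $C^\alpha$ compactness of conformal metrics in dimension $n$ under an $L^p$ bound on $R$ for any $p>n/2$, and Dong and Li \cite{DL} treated $L^p$ bounds on the Ricci tensor. Quoting such a theorem would only move the nonlinear analysis elsewhere, and we use neither. Our point is that the exponent supplied by the heat invariants, $p=n=4$, makes the problem linear:
\[
\int_M|B_g|^4\,dV_g=\int_M|Av|^4\,dV_0\qquad\text{for } g=v^{-2}g_0,
\]
where $A$ is a linear overdetermined elliptic operator depending only on $g_0$. If $\max v_j\to\infty$, then $v_j/\max v_j$ subconverges on all of $M$ to a nonconstant solution $w\ge0$ of $Aw=0$. One integration by parts shows that this happens only on the sphere.

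The operator $A$ is the classical conformal-to-Einstein operator (see \cite{BEG}), and the integration by parts is Obata's \cite{Ob2}. To our knowledge their use for this compactness problem is new. The other two steps shorten existing arguments. Section 3 condenses the curvature estimates of \cite[\S3]{LW}, which build on \cite{Xu2, ChX}, into one inequality. Section 5 uses the leading terms of the heat invariants in the manner of \cite{OPS, BPY, BPP}, but needs neither an induction on Sobolev norms nor Cheeger--Gromov compactness. Theorem \ref{main2} is proved in Section 4.

\section{Preliminaries}

\subsection{Heat invariants}

The coefficients of the expansion
\[
\sum_i e^{-t\lambda_i}\sim(4\pi t)^{-2}(a_0+a_1t+a_2t^2+\cdots),\qquad t\to0^+,
\]
are determined by the spectrum. With full tensor norms, such as $|W|^2=W^{ijkl}W_{ijkl}$, we have $a_0=\mathrm{Vol}(M,g)$ and
\begin{equation}\label{a12}
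a_1=\frac16\int_M S\,dV_g,\qquad
a_2=\frac1{180}\int_M\Big(|W|^2+|B|^2+\frac{29}{12}S^2\Big)dV_g .
\end{equation}
Sakai's formula \cite{Sak} for $a_3$ takes the following form in dimension four (see \cite{Xu2} and \cite[\S2.1]{LW}):
\begin{equation}\label{a3}
\begin{split}
9\cdot7!\,a_3=\int_M\Big(&-21|\nabla W|^2-12|\nabla B|^2-152|\nabla S|^2\\
&+S\big(45|W|^2+50|B|^2+\tfrac{185}{6}S^2\big)+Q\Big)dV_g,
\end{split}
\end{equation}
where
\[
\begin{split}
Q={}&120\,B^{ij}B^{kl}W_{ikjl}+108\,B^{ij}W_i{}^{klm}W_{jklm}\\
&+38\,W^{ijkl}W_{kl}{}^{mn}W_{mnij}+56\,W^{ijkl}W_i{}^m{}_k{}^nW_{jmln}.
\end{split}
\]
The second term of $Q$ vanishes, because $B$ is traceless and $W_i{}^{klm}W_{jklm}=\frac14|W|^2g_{ij}$ in dimension four. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Q}
|Q|\le|W|\big(120|B|^2+94|W|^2\big).
\end{equation}

For all $k\ge3$, the leading term formula of Gilkey \cite{Gil} and Branson, Gilkey and \O rsted \cite{BGO} states that
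\begin{equation}\label{ak}
a_k=(-1)^k\int_M\big(b_k|\nabla^{k-2}S|^2+c_k|\nabla^{k-2}\mathrm{Ric}|^2+Q_k\big)\,dV_g .
\end{equation}
Here $b_k,c_k>0$ are universal, and $Q_k$ is a universal linear combination of complete contractions of tensors $\nabla^{i_1}R\otimes\cdots\otimes\nabla^{i_m}R$ with $m\ge3$, $\sum_l(i_l+2)=2k$ and all $i_l\le k-3$.

We shall also use the Chern--Gauss--Bonnet formula
\begin{equation}\label{GB}
32\pi^2\chi(M)=\int_M\Big(|W|^2-2|B|^2+\frac16S^2\Big)dV_g .
\end{equation}

\subsection{Conformal change of metric}

Write $g=v^{-2}g_0$, so that $dV_g=v^{-4}dV_0$. With derivatives taken in $g_0$, the standard transformation laws read
\begin{align}
vB_g&=Av:=2\nabla^2v-\tfrac12(\Delta v)g_0+vB_0,\label{Bv}\\
v^{-1}S_g&=S_0v+6\Delta v-48|\nabla\sqrt v|^2,\label{Sv}
\end{align}
where $B_0=B_{g_0}$. Since $|B_g|_g=v^2|B_g|_{g_0}$, we obtain
\begin{equation}\label{key}
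\|B_g\|_{L^4(g)}=\|Av\|_{L^4(g_0)},\qquad \|S_g\|_{L^4(g)}=\|v^{-1}S_g\|_{L^4(g_0)} .
\end{equation}

The integral $\int_M|W_g|^2dV_g$ is the same for all $g\in[g_0]$. Moreover, every $g\in[g_0]$ satisfies
\begin{equation}\label{Yam}
\|\varphi\|_{L^4(g)}^2\le C_0\int_M\Big(|\nabla\varphi|_g^2+\frac16S_g\varphi^2\Big)dV_g,\qquad \varphi\in H^1(M).
\end{equation}
For $g=g_0$ this follows from \eqref{SI} and the definition of $C_0$. Both sides are unchanged when $(g_0,\varphi)$ is replaced by $(v^{-2}g_0,v\varphi)$, which gives the general case.

\section{The curvature estimate}

\begin{proposition}\label{curv}
Under the hypotheses of Theorem \ref{main}, the integrals $\int_M(|B_g|^4+S_g^4)\,dV_g$ are bounded uniformly for $g\in\mathcal I$.
\end{proposition}

\begin{proof}
All norms and integrals in this proof refer to $g\in\mathcal I$. As $\|W\|_2$ is conformally invariant, \eqref{a12} and \eqref{GB} give two independent linear equations for $\|B\|_2^2$ and $\|S\|_2^2$. These two numbers are therefore constant on $\mathcal I$, and so is the mean scalar curvature $\bar S=6a_1/a_0$. Hence \eqref{WB} and \eqref{SB} give, for every $g\in\mathcal I$,
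\begin{equation}\label{small}
\frac{13}3\|S-\bar S\|_2+10\|W\|_2\le\Big(\frac{13}{24}+\frac25\Big)\frac1{C_0}=\frac{113}{120\,C_0}.
\end{equation}
Define
\[
\varphi=\big(21|W|^2+12|B|^2+152S^2\big)^{1/2},\qquad
q=\tfrac{97}2|W|^2+52|B|^2+\tfrac{337}6S^2 .
\]
Then $\|\varphi\|_2$ is constant on $\mathcal I$. We have $0\le q\le\frac{13}3\varphi^2$, and $|Q|\le10|W|\varphi^2$ by \eqref{Q}. The function $\varphi$ is Lipschitz, and Kato's inequality gives $|\nabla\varphi|^2\le21|\nabla W|^2+12|\nabla B|^2+152|\nabla S|^2$ almost everywhere. Since $q=45|W|^2+50|B|^2+\frac{185}6S^2+\frac16\varphi^2$, formulas \eqref{Yam} and \eqref{a3} yield
\[
\begin{split}
\frac1{C_0}\|\varphi\|_4^2
&\le-9\cdot7!\,a_3+\int_M\big(\bar Sq+(S-\bar S)q+Q\big)\\
&\le-9\cdot7!\,a_3+\frac{13}3|\bar S|\,\|\varphi\|_2^2+\Big(\frac{13}3\|S-\bar S\|_2+10\|W\|_2\Big)\|\varphi\|_4^2 .
\end{split}
\]
By \eqref{small}, the last term can be absorbed on the left. The other two terms are constant on $\mathcal I$, so $\|\varphi\|_4$ is bounded.
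\end{proof}

\section{Proof of Theorem \ref{main2}}

From now on, derivatives, norms and integrals refer to $g_0$ unless another metric is indicated, and $C$ denotes constants independent of $j$.

The principal symbol $2\xi\otimes\xi-\frac12|\xi|^2g_0$ of $A$ has squared norm $3|\xi|^4$. Thus $A^*A$ is a scalar elliptic operator with principal part $3\Delta^2$. By linear elliptic theory (see \cite[Chapter 13]{Tay}), weak solutions of $Aw=0$ are smooth, and
\begin{equation}\label{ell}
\|v\|_{W^{2,4}}\le C\big(\|A^*Av\|_{W^{-2,4}}+\|v\|_4\big)\le C\big(\|Av\|_4+\|v\|_4\big).
\end{equation}

We also recall Obata's theorem \cite{Ob1}: if a closed connected Riemannian manifold $(M,g_0)$ carries a nonconstant function $h$ with $\nabla^2h=-\kappa^2hg_0$ for a constant $\kappa>0$, then it is a round sphere of radius $1/\kappa$.

\begin{lemma}\label{kernel}
If $Aw=0$ has a nonconstant solution $w\ge0$, then $(M,g_0)$ is a round sphere and $w$ has exactly one minimum point.
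\end{lemma}

\begin{proof}
The tensor $B_0$ is traceless, and $\operatorname{div}B_0=\frac14dS_0=0$ by the Bianchi identity. Integration by parts gives
\[
0=\int_M\langle Aw,B_0\rangle=\int_M w|B_0|^2 .
\]
Hence $wB_0=0$, and the equation becomes $\nabla^2w=\frac14(\Delta w)g_0$. We also have $B_0(\nabla w,\cdot)=0$, since $B_0$ vanishes where $w>0$ and $\nabla w$ vanishes where $w=0$. Taking the divergence of the equation, we find
\[
\tfrac14\,d\Delta w=d\Delta w+\mathrm{Ric}_0(\nabla w,\cdot)=d\Delta w+\tfrac14S_0\,dw .
\]
So $\Delta w=-\frac13S_0(w-c)$ for a constant $c$, and $h=w-c$ satisfies $\nabla^2h=-\kappa^2hg_0$ with $\kappa^2=S_0/12$. By Obata's theorem, $(M,g_0)$ is a round sphere of radius $1/\kappa$. If $p$ is a minimum point of $h$, integration along the geodesics from $p$ gives $h=h(p)\cos(\kappa\, d(p,\cdot))$. As $h$ is nonconstant, $p$ is its only minimum point.
\end{proof}

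\begin{proof}[Proof of Theorem \ref{main2}]
By hypothesis and \eqref{key},
\begin{equation}\label{hyp}
\int_M v_j^{-4}=V,\qquad\|Av_j\|_4\le C,\qquad\|v_j^{-1}S_{g_j}\|_4\le C .
\end{equation}

\emph{Step I: the $v_j$ are uniformly bounded above.} Suppose that $m_j=\max v_j\to\infty$ along a subsequence, and let $w_j=v_j/m_j$. Then $0<w_j\le1$ and $\|Aw_j\|_4\to0$, so the $w_j$ are bounded in $W^{2,4}$ by \eqref{ell}. This space embeds compactly in $C^0$. A further subsequence therefore converges uniformly to a solution of $Aw=0$ with $\max w=1$. The volume constraint gives $\min v_j\le(\mathrm{Vol}(M,g_0)/V)^{1/4}$, so $\min w=0$.

By Lemma \ref{kernel}, $(M,g_0)$ is a round sphere and $w$ has a single zero $p$. The measures $dV_{g_j}=m_j^{-4}w_j^{-4}dV_0$ have mass $V$, and their densities tend to zero uniformly outside each neighborhood of $p$. Thus $\int_M x\,dV_{g_j}\to Vp\ne0$. This is impossible, since the $g_j$ are balanced.

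\emph{Step II: convergence to a positive limit.} By Step I and \eqref{ell}, the $v_j$ are bounded in $W^{2,4}$. Then \eqref{Sv} and \eqref{hyp} show that
\[
48|\nabla\sqrt{v_j}|^2=S_0v_j+6\Delta v_j-v_j^{-1}S_{g_j}
\]
is bounded in $L^4$. So $\sqrt{v_j}$ is bounded in $W^{1,8}$, and hence in $C^{1/2}$ by Morrey's inequality. A subsequence of $\{v_j\}$ thus converges uniformly to some $v\ge0$ with $\sqrt v\in C^{1/2}$. By Fatou's lemma, $\int_Mv^{-4}\le V$. If $v$ vanished at a point $p$, we would have $v\le C\,d(p,\cdot)$, whereas $d(p,\cdot)^{-4}$ is not integrable in dimension four. Hence $v>0$ everywhere.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to improve uniform convergence to smooth convergence. We use the Gagliardo--Nirenberg inequality (see \cite[Corollary 12.6]{Ham})
\begin{equation}\label{GN}
\|\nabla^i\psi\|_{2k/i}\le C\|\psi\|_\infty^{1-i/k}\|\psi\|_{H^k}^{i/k},\qquad 1\le i\le k-1 .
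\end{equation}

\begin{proposition}\label{smooth}
If the metrics $g_j=e^{2f_j}g_0$ are isospectral and the $f_j$ converge uniformly, then $\{f_j\}$ is bounded in $H^k$ for every $k$.
\end{proposition}

\begin{proof}
Fix $k\ge3$, and write $f=f_j$ and $g=g_j$. For an integer $s\ge0$, let $P_s(f)$ be the sum of all the products
\[
|\nabla^{i_1}f|\cdots|\nabla^{i_m}f|\qquad\text{with}\quad 1\le i_l\le k-1,\quad i_1+\cdots+i_m\le s,
\]
including the empty product $1$. Note that $P_sP_t\le CP_{s+t}$.

The connections of $g$ and $g_0$ differ by a tensor linear in $\nabla f$. The tensor $e^{-2f}R_g-R_{g_0}$ is a sum of terms linear in $\nabla^2f$ or quadratic in $\nabla f$, and $S_g=e^{-2f}(S_0-6\Delta f-6|\nabla f|^2)$. We differentiate these expressions and use the uniform bound on $f$ to get
\[
|\nabla_g^iR_g|\le CP_{i+2}(f)\quad(0\le i\le k-3),
\]
\[
\big|\nabla_g^{k-2}S_g+6e^{-2f}\nabla^{k-2}\Delta f\big|\le CP_k(f).
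\]
In particular $|Q_k|\le CP_{2k}(f)$. In \eqref{ak}, the number $a_k$ is independent of $j$ and the Ricci term is nonnegative, so $\int_M|\nabla_g^{k-2}S_g|^2\le C\int_MP_{2k}(f)$. Together with the $L^2$ elliptic estimate for $\Delta$, this gives
\begin{equation}\label{Hk}
\|f_j\|_{H^k}^2\le C\big(\|\nabla^{k-2}\Delta f_j\|_2^2+\|f_j\|_2^2\big)\le C\int_MP_{2k}(f_j).
\end{equation}

Suppose that $N_j=\|f_j\|_{H^k}\to\infty$ along a subsequence. Given $\varepsilon>0$, choose a smooth function $h$ with $\|f_j-h\|_\infty\le\varepsilon$ for all large $j$. Applying \eqref{GN} to $f_j-h$, we obtain for $1\le i\le k-1$
\[
\|\nabla^if_j\|_{2k/i}\le\|\nabla^ih\|_{2k/i}+C\varepsilon^{1-i/k}\big(N_j+\|h\|_{H^k}\big)^{i/k},
\]
with $C$ independent of $\varepsilon$. Hence $\|\nabla^if_j\|_{2k/i}=o(N_j^{i/k})$. Each product in $P_{2k}$ has $\sum_l i_l/(2k)\le1$, so H\"older's inequality gives
\[
\int_M\prod_l|\nabla^{i_l}f_j|\le C\prod_l\|\nabla^{i_l}f_j\|_{2k/i_l}=o(N_j^2).
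\]
Now \eqref{Hk} reads $N_j^2=o(N_j^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g_j=v_j^{-2}g_0$ be a sequence in $\mathcal I$, balanced if $(M,g_0)$ is a round sphere. All the $g_j$ have volume $a_0$. By Proposition \ref{curv} and Theorem \ref{main2}, a subsequence of $f_j=-\log v_j$ converges uniformly. By Proposition \ref{smooth} this subsequence is bounded in every $H^k$, so it converges in $C^\infty$ to a smooth function $f$. The min-max principle shows that each eigenvalue is continuous under uniform convergence of metrics. Therefore $e^{2f}g_0\in\mathcal I$, and on the sphere this limit is again balanced.
\end{proof}

\begin{remark}
The constant $C_0$ entered only through \eqref{Yam}, where the best constant is $6/Y$, with $Y>0$ the Yamabe invariant of $[g_0]$. The same proof thus works when \eqref{WB} and \eqref{SB} are replaced by the single weaker condition
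\[
26\,\|S_{g_1}-\bar S\|_{L^2(g_1)}+60\,\|W_{g_1}\|_{L^2(g_1)}<Y .
\]
\end{remark}

\end{document}
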